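# The price of affine policies in minimax linear-quadratic control

Claude

*Autonomous unpublished manuscript*

**Abstract.** Minimax control of a linear system with bounded disturbances is intractable, and the standard remedy is to optimize over affine policies. We determine how much this can lose against arbitrary nonlinear policies when the cost is quadratic. With state feedback and disturbances in boxes, ellipsoids or any other zonoids, the worst-case ratio over all dimensions and horizons is exactly π/2. For arbitrary compact disturbance sets and horizon $T$, it is $\Theta(\log^2T)$. With output feedback and $N$ ellipsoidal disturbance blocks, it is $\Theta(\log N)$.

## 1. Introduction

### The problem

Consider the system $x_{t+1}=A_tx_t+B_tu_t+w_t$, $t=1,\dots,T$, with known $x_1$ and cost $\sum_t(x_{t+1}^\top Q_tx_{t+1}+u_t^\top R_tu_t)$, where $Q_t\succeq0$ and $R_t\succ0$. Each disturbance is only known to lie in a given compact set. Eliminating the state gives
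$$J(u,w)=\|Hu+Gw+c\|^2,\qquad H\text{ injective}.\tag{1}$$

We take (1) as the model. The disturbance $w=(w_1,\dots,w_N)$ ranges over a product $W=\prod_iW_i$ of nonempty compact sets. A *policy* $\varphi$ chooses each coordinate $u_j$ as a Borel function of a prescribed linear observation $L_jw$. Put
$$\mathrm{OPT}=\inf_\varphi\sup_{w\in W}J(\varphi(w),w),$$
and let AFF be the same infimum over affine policies. **How large can AFF/OPT be?**

We consider three information patterns.

- *State feedback:* $N=T$, and $u_t$ sees $w_1,\dots,w_{t-1}$.
- *Block information:* each $L_jw$ is a sublist of the blocks $w_i$. This includes state feedback, delays and previews. If a stage set is a product, its factors may be treated as separate blocks.
- *Output feedback:* $u_t$ sees $\eta_1,\dots,\eta_t$, each linear in $w$.

The standard purified-output parametrization, which preserves affine policies, puts feedback from $x_t$ in the first form. It puts feedback from $y_t=C_tx_t+v_t$ in the third form, with the errors $v_t$ counted among the blocks.

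### Best previous results

References are from memory; I could not run a literature search.

The minimax problem goes back to Witsenhausen (1968) and Bertsekas–Rhodes (1971, 1973). Affine policies for it were developed by Löfberg (2003), Ben-Tal–Boyd–Nemirovski (2006) and Goulart–Kerrigan–Maciejowski (2006). The following is known about their quality.

- They are optimal in special cases. These include a single energy ball with zero initial state ($H_\infty$ theory) and certain one-dimensional systems (Bertsimas–Iancu–Parrilo 2010; Iancu–Sharma–Sviridenko 2013).
- Approximation ratios are known for two-stage *linear* covering problems (Bertsimas–Goyal 2012; El Housni–Goyal 2021). They grow with the dimension and do not apply to (1).
- Suboptimality can be bounded numerically, instance by instance (Hadjiyiannis–Goulart–Kuhn 2011).
- For boxes, Nesterov's π/2 theorem (1998) puts the usual semidefinite program within π/2 of **AFF**. It gives no comparison with OPT.
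- For *one-stage estimation*, linear rules are optimal up to logarithmic factors (Juditsky–Nemirovski 2018).

I know of no earlier bound on AFF/OPT for boxes or stagewise ellipsoids that is independent of dimension and horizon.

### New results

A *zonoid* is a translate of a compact convex set with support function
$$h(y)=\int|\langle y,z\rangle|\,d\mu(z),$$
where $\mu$ is a finite measure on the unit sphere. Boxes, ellipsoids and zonotopes are zonoids, as are their products, sums and linear images.

**Theorem 1.** *With block information and zonoids $W_i$,*
$$\mathrm{AFF}\le\tfrac\pi2\,\mathrm{OPT}.$$
*Suppose moreover that the $W_i$ are Euclidean unit balls, which covers boxes and ellipsoids after a change of variables. Consider the semidefinite program*
$$\min\sum_{i=0}^N\lambda_i\quad\text{s.t.}\quad\begin{pmatrix}\operatorname{diag}(\lambda_0,\lambda_1I,\dots,\lambda_NI)&M^\top\\M&I\end{pmatrix}\succeq0,\quad M=[\,Hq+c,\ HU+G\,],\tag{2}$$
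*over $\lambda$ and admissible affine policies $u=q+Uw$. Its value is at most $\frac\pi2\mathrm{OPT}$ and bounds the worst-case cost of the policy it returns.*

**Theorem 2.** *For every $\delta>0$ there is a state-feedback instance with box disturbances and $\mathrm{AFF}>(\frac\pi2-\delta)\mathrm{OPT}$.*

**Theorem 3.** *Let $\rho(T)$ be the supremum of AFF/OPT over state-feedback instances with horizon $T\ge3$ and arbitrary compact $W_t$. Then*
$$\pi^{-2}(\ln T-1)^2\le\rho(T)\le1+4(1+\lceil\log_2T\rceil)^2.$$
*The lower bound holds already for centrally symmetric polytopes.*

**Theorem 4.** *With output feedback and $N\ge5$ Euclidean unit balls, the supremum of AFF/OPT lies between $\lfloor\log_5N\rfloor/(8\pi)$ and $16\ln(80(N+1))$.*

Theorems 1–3 are the main contribution. Theorem 4 extends the Juditsky–Nemirovski phenomenon to multistage control.

Approximating $\max_{w\in[-1,1]^N}\|Gw\|^2$ within a constant factor below π/2 is NP-hard (Briët–Regev–Saket 2017). So, unless P = NP, no polynomial-time algorithm approximates OPT with a better constant than (2).

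Our lower-bound instances have the form (1) with $c=0$. To realize them in state space, let the state record all past inputs and disturbances, use $J$ as terminal cost, and take $R_t=\epsilon I$. This does not decrease AFF, and it adds $O(\epsilon)$ to the cost of any bounded policy.

### Method and credit

Taşkesen, Iancu, Koçyiğit and Kuhn (*Optimality of Linear Policies in Distributionally Robust Linear Quadratic Control*, 2025) use a sandwich argument. An affine policy's cost depends on only two moments. No policy beats the affine ones against a Gaussian. A minimax theorem joins the two bounds.

Their argument needs the worst-case Gaussian to be available to the adversary, which bounded disturbances rule out. We map that Gaussian into $W$ block by block, and then project the whole closed loop, including the nonlinear policy, back onto linear functions of the Gaussian.

This projection is Rietz's device (1974) for Grothendieck's inequality. The local gadget in Theorem 2 is the dictator-versus-Gaussian test from hardness proofs such as that of Briët–Regev–Saket. Theorem 3 uses the dyadic decomposition and Hilbert matrix familiar from triangular truncation (Kwapień–Pełczyński 1970).

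We use Sion's theorem in the following form. If $f(U,X)$ is continuous, convex in $U$ on a finite-dimensional vector space, and concave in $X$ on a compact convex set, then $\inf_U\max_Xf=\max_X\inf_Uf$.

Throughout, $\kappa=\sqrt{2/\pi}$ is the mean absolute value of a standard normal variable.

## 2. The Gaussian sandwich

In this section each $W_i$ is convex and centrally symmetric. We translate it to be centered at $0$, which only changes $c$ and shifts the observations by known constants.

**Removing the offset.** Add a block $w_0\in W_0=[-1,1]$ that every decision sees. Write $\bar w=(w_0,w)$, $\bar W=W_0\times W$ and $\bar G=[c,G]$. Given a policy $\varphi$, define
$$\bar\varphi(\bar w)=\tfrac{1+w_0}2\varphi(w)-\tfrac{1-w_0}2\varphi(-w).$$
Its $j$-th coordinate depends only on $(w_0,L_jw)$. With $r(w)=H\varphi(w)+Gw+c$, we have
$$H\bar\varphi+\bar G\bar w=\tfrac{1+w_0}2r(w)-\tfrac{1-w_0}2r(-w).$$
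Hence
$$\sup_{\bar W}\|H\bar\varphi+\bar G\bar w\|^2\le J_\varphi:=\sup_WJ(\varphi(w),w).\tag{3}$$

**The moment relaxation.** Let $\mathcal U$ be the space of matrices $U$ for which each $(U\bar w)_j$ is a linear function of $(w_0,L_jw)$. Put $M_U=HU+\bar G$ and
$$\mathcal X=\{X\succeq0:\ X_{ii}\in\operatorname{conv}\{aa^\top:a\in W_i\},\ 0\le i\le N\},$$
$$\mathrm{REL}=\inf_{U\in\mathcal U}\max_{X\in\mathcal X}\operatorname{tr}(M_UXM_U^\top).$$

The set $\mathcal X$ is compact and convex, and it contains $\bar w\bar w^\top$ for all $\bar w\in\bar W$. Setting $w_0=1$ gives $\mathrm{AFF}\le\mathrm{REL}$. By Sion's theorem there is $X^*\in\mathcal X$ with
$$\operatorname{tr}(M_UX^*M_U^\top)\ge\mathrm{REL}\qquad\text{for all }U\in\mathcal U.\tag{4}$$

Let $\bar g=(g_0,g)\sim N(0,X^*)$. Let $\Pi$ be the orthogonal projection in $L^2$ onto the span of the coordinates of $\bar g$. It acts on random vectors coordinatewise.

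**Lemma 1.**

(a) *If $Y\in L^2$ is a function of a linear image $L\bar g$, then $\Pi Y$ is a linear function of $L\bar g$.*

(b) *Let $u,\bar w$ be square-integrable random vectors. Suppose each $u_j$ is a function of $(g_0,L_jg)$, and $\Pi\bar w=\alpha\bar g$ with $\alpha>0$. Then $E\|Hu+\bar G\bar w\|^2\ge\alpha^2\mathrm{REL}$.*

*Proof.* (a) Split the range of $\Pi$ into the span of the coordinates of $L\bar g$ and its orthogonal complement. By joint Gaussianity, every variable in the complement is independent of $L\bar g$. It is also centered, so it is orthogonal to $Y$.

(b) By (a), $\Pi u=\alpha U\bar g$ for some $U\in\mathcal U$. Thus $\Pi(Hu+\bar G\bar w)=\alpha M_U\bar g$. Since $\Pi$ is a contraction, (4) gives the claim. ∎

## 3. Proof of Theorem 1

The next lemma maps a Gaussian into a zonoid while shrinking its linear part by the same factor in every direction.

**Lemma 2.** *Let $Z$ be a centered zonoid, let $\Sigma\in\operatorname{conv}\{aa^\top:a\in Z\}$, and let $\gamma\sim N(0,\Sigma)$. There is a Borel map $f$ with values in $Z$ such that $E[f(\gamma)\gamma^\top]=\kappa\Sigma$.*

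*Proof.* The $Z$-valued maps form a closed, bounded, convex subset of $L^2$ of the law of $\gamma$. This subset is weakly compact. Hence the set $\mathcal K$ of all matrices $E[f(\gamma)\gamma^\top]$ is compact and convex. By separation, it suffices to find, for each matrix $B$, an element of $\mathcal K$ whose inner product with $B$ is at least $\kappa\langle B,\Sigma\rangle$.

Take $f(x)=\int\operatorname{sign}\langle Bx,z\rangle\,z\,d\mu(z)$. Then $\langle y,f(x)\rangle\le h(y)$ for all $y$, so $f(x)\in Z$. Write $\Sigma=\sum_lp_la_la_l^\top$ as a convex combination with $a_l\in Z$. Then
$$\begin{aligned}E\langle f(\gamma),B\gamma\rangle&=\int E|\langle B\gamma,z\rangle|\,d\mu=\kappa\int\Big(\sum_lp_l\langle Ba_l,z\rangle^2\Big)^{1/2}d\mu\\&\ge\kappa\sum_lp_l\,h(Ba_l)\ge\kappa\sum_lp_l\langle a_l,Ba_l\rangle=\kappa\langle B,\Sigma\rangle.\qquad∎\end{aligned}$$

Apply Lemma 2 to each pair $(W_i,X^*_{ii})$, $0\le i\le N$, and set $w_i=f_i(g_i)\in W_i$. The vector $w_i-\kappa g_i$ is a function of $g_i$ and is orthogonal to its coordinates. Lemma 1(a) therefore gives $\Pi\bar w=\kappa\bar g$.

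Take any policy with $J_\varphi<\infty$, and let $u=\bar\varphi(\bar w)$. This vector is bounded, by (3) and the injectivity of $H$. The maps $f_i$ act block by block and $L_j$ selects blocks, so $u_j$ is a function of $(g_0,L_jg)$. Lemma 1(b) and (3) give $J_\varphi\ge\kappa^2\mathrm{REL}$. Hence
$$\mathrm{OPT}\le\mathrm{AFF}\le\mathrm{REL}\le\tfrac\pi2\mathrm{OPT}.$$

For unit balls, $\mathcal X=\{X\succeq0:\operatorname{tr}X_{ii}\le1\}$, which is strictly feasible. Semidefinite duality gives
$$\max_{X\in\mathcal X}\operatorname{tr}(MXM^\top)=\min\Big\{\sum_i\lambda_i:\operatorname{diag}(\lambda_iI)\succeq M^\top M\Big\}.$$
By a Schur complement, the value of (2) is REL. It is attained, because $H$ is injective and $\mathcal X$ contains a positive definite matrix, which makes the objective coercive in the policy matrix. ∎

## 4. Proof of Theorem 2

We build a prediction game in which the adversary can make the targets distinct parities of hidden bits. Parities are uncorrelated, so affine prediction is useless. To defeat *nonlinear* prediction, the adversary must produce martingale differences, and a central limit effect then costs it a factor $2/\pi$.

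### Two lemmas

**Lemma 3.** *Consider state feedback with finite sets $W_t$.*

(a) *$\mathrm{OPT}=\max_P\inf_\varphi E_PJ$, where $P$ ranges over all laws on $W$.*

(b) *Replacing each $W_t$ by its convex hull does not change OPT.*

*Proof.* Policies on $W$ form a finite-dimensional space, so (a) is Sion's theorem.

For (b), triangulate $\operatorname{conv}W_t$. Use barycentric coordinates to round $w_t$ to a random $\tilde w_t\in W_t$ with mean $w_t$, independently over $t$. Given a policy $\varphi$ on $W$, the policy $w\mapsto E\varphi(\tilde w)$ is causal. By Jensen's inequality its cost is at most $EJ(\varphi(\tilde w),\tilde w)\le J_\varphi$. The reverse inequality is immediate. ∎

**Lemma 4.**

(a) *For $a\in\mathbb R^m$ and uniform $\varepsilon\in\{\pm1\}^m$, $\ E|\langle a,\varepsilon\rangle|\le\kappa\|a\|_2+\|a\|_4$.*

(b) *For square-integrable martingale differences $D_k$ in $\mathbb R^m$, $\ E\|\sum_kD_k\|_4^2\le3\sum_kE\|D_k\|_4^2$.*

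*Proof.* (a) Assume $s=\|a\|_4>0$. Let $\psi(x)=E|x+s\zeta|$, with $\zeta$ standard normal. Then $|x|\le\psi(x)\le|x|+\kappa s$. Also $\psi''$ is twice the $N(0,s^2)$ density, so $|\psi^{(4)}|\le\kappa/s^3$.

Replace the $\varepsilon_i$ by independent standard normals, one at a time. The first three moments agree, so by Taylor's theorem step $i$ changes $E\psi$ by at most $\frac{1+3}{24}\kappa a_i^4/s^3$. Thus $E|\langle a,\varepsilon\rangle|\le\kappa\|a\|_2+\frac76\kappa s$, and $\frac76\kappa<1$.

(b) The function $\Phi(x)=\|x\|_4^2$ is $C^1$. At $x\ne0$, its second derivative in direction $y$ is at most $6\sum_ix_i^2y_i^2/\Phi(x)\le6\Phi(y)$. Hence
$$\Phi(x+y)\le\Phi(x)+\langle\nabla\Phi(x),y\rangle+3\Phi(y).$$
Apply this to successive partial sums. The linear terms have mean zero. ∎

### Step 1: a tree of stages

Fix an integer $b\ge2$ and a power of two $m\ge2$. Take the complete $b$-ary tree of depth $m$. Its leaves, from left to right, are the stages $\ell=1,\dots,T=b^m$.

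Let $\ell|k$ be the ancestor of $\ell$ at depth $k$, so that $\ell|m=\ell$. For a node $\nu$, let $\tau(\nu)$ be the number of leaves preceding its first leaf. Number the non-root nodes bijectively by $\iota(\nu)\in\{1,\dots,D\}$.

### Step 2: a family of sets

Let $\Theta$ be the $m\times m$ Sylvester–Hadamard matrix, with rows $\theta_1,\dots,\theta_m$. Its columns and their negatives form a group $\mathcal C$ under coordinatewise multiplication.

The matrix $\Theta_k=\Theta\operatorname{diag}(\theta_k)$ has all its columns in $\mathcal C$. Its $k$-th row is all ones, and each other row has $m/2$ entries equal to $-1$.

For each leaf $\ell$, form a matrix $Y_\ell$ by concatenating, for $k=1,\dots,m$, exactly $\iota(\ell|k)$ copies of $-\Theta_k$ and $D-\iota(\ell|k)$ copies of $\Theta_k$. It has $m$ rows and $n=m^2D$ columns.

Let $S_{\ell,k}\subseteq[n]$ be the set of positions of $-1$ in row $k$. Then
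$$|S_{\ell,k}|=n_{\ell|k},\qquad\text{where }n_\nu=m\,\iota(\nu)+(m-1)Dm/2.$$
The numbers $n_\nu$ are positive and distinct. A set $S$ of size $n_\nu$ therefore determines its node $\nu(S)=\nu$.

### Step 3: the game

The disturbance at stage $\ell$ has coordinates $w(\ell,\sigma,\varepsilon)\in[-1,1]$, indexed by permutations $\sigma$ of $[n]$ and by $\varepsilon\in\{\pm1\}^m$. Define the linear forms
$$x_k(\ell,\sigma)=E_\varepsilon\big[w(\ell,\sigma,\varepsilon)\langle\theta_k,\varepsilon\rangle\big].$$
The functions $\langle\theta_k,\varepsilon\rangle/\sqrt m$ are orthonormal, so Bessel's inequality gives
$$\frac1m\sum_kx_k(\ell,\sigma)^2\le1.\tag{5}$$

Draw $(\ell,\sigma,k)$ uniformly, put $S=\sigma(S_{\ell,k})$, and let $p(S)$ be the law of $S$. For fixed $(\ell,k)$, the set $S$ is uniform among sets of size $n_{\ell|k}$. So, given $S$, the index $k$ is the depth of $\nu(S)$, and $\ell$ is uniform among the leaves below $\nu(S)$.

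For $p(S)>0$, let $\xi_S(w)$ be the average of $x_k(\ell,\sigma)$ over all triples producing $S$. The cost is
$$J(u,w)=\sum_Sp(S)\,(u_S-\xi_S(w))^2.$$
The decision $u_S$ is made at the first stage below $\nu(S)$, so it sees stages $1,\dots,\tau(\nu(S))$. This is a state-feedback instance of (1) with box disturbances.

### Step 4: AFF ≥ 1

Let $y$ be a uniformly random subset of $[n]$. The characters $\chi_S=(-1)^{|S\cap y|}$ are orthonormal, and $\chi_\emptyset=1$. Let the adversary play
$$w(\ell,\sigma,\varepsilon)=\frac1m\sum_k\chi_{\sigma(S_{\ell,k})}\langle\theta_k,\varepsilon\rangle.\tag{6}$$

The vector $(\chi_{\sigma(S_{\ell,k})})_k$ is the product of the columns of $Y_\ell$ indexed by $\sigma^{-1}(y)$. It lies in $\mathcal C$, so it is $\pm$ some column $i$ of $\Theta$. Then (6) equals $\pm\varepsilon_i$, which is feasible. Moreover $x_k(\ell,\sigma)=\chi_{\sigma(S_{\ell,k})}$, so $\xi_S=\chi_S$.

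The leaves seen by $u_S$ are not below $\nu(S)$. By (6), their disturbances are linear combinations of characters $\chi_{S'}$ with $|S'|\ne|S|$. Since also $S\neq\emptyset$, every affine $u_S$ is orthogonal to $\chi_S$. Hence $E(u_S-\xi_S)^2\ge1$ for each $S$, and $\mathrm{AFF}\ge1$.

### Step 5: an upper bound on OPT

Fix any law $P$ on the vertices of the disturbance cube. Let $\mathcal F_t$ be generated by the first $t$ stages, and put
$$M^S_t=E_P[\xi_S\mid\mathcal F_t],\qquad e_S=\xi_S-M^S_{\tau(\nu(S))}.$$
The conditional-mean policy has expected cost $V=\sum_Sp(S)E_Pe_S^2$. By Lemma 3, it suffices to bound $V$ uniformly in $P$.

Let $\mathbb E$ denote expectation over $P$ and an independent uniform triple $(\ell,\sigma,k)$, with $S=\sigma(S_{\ell,k})$. Put $t_k=\tau(\ell|k)$ for $k\le m$, and $t_{m+1}=\ell$. These times are nondecreasing. We have
$$V=\mathbb E[e_S\xi_S]=\mathbb E[e_S\,x_k(\ell,\sigma)]=\mathbb E[(M^S_\ell-M^S_{t_k})\,x_k(\ell,\sigma)].\tag{7}$$
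The first equality is the orthogonality of conditional expectation. The second is the definition of $\xi_S$. The third holds because $x_k(\ell,\sigma)$ is $\mathcal F_\ell$-measurable.

Split $M^S_\ell-M^S_{t_k}=d_k+r_k$, where
$$d_k=M^S_{t_{k+1}}-M^S_{t_k},\qquad r_k=M^S_\ell-M^S_{t_{k+1}}.$$
Orthogonality of martingale increments gives $\mathbb Ed_k^2\le V$.

*The remainder.* We have $r_m=0$. For $k<m$, the quantity $E_Pr_k^2$ is at most the mean squared increment of $M^S$ over the whole time interval of the child $\ell|(k+1)$. Summed over the $b$ children of $\nu(S)$, these mean squared increments are at most $E_Pe_S^2$. Given $S$, the child is uniform. Hence $\mathbb Er_k^2\le V/b$. By (5) and Cauchy–Schwarz,
$$\mathbb E[r_kx_k]\le\sqrt{V/b}.\tag{8}$$

*The main term.* Fix $(\ell,\sigma)$. Each $d_k$ is $\mathcal F_{t_{k+1}}$-measurable and has mean zero given $\mathcal F_{t_k}$. So $d_1,\dots,d_m$ are martingale differences.

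Let $a=\frac1m\sum_kd_k\theta_k$. Orthogonality of the $\theta_k$ and Lemma 4(b), with $\|\theta_k\|_4^2=\sqrt m$, give
$$\|a\|_2^2=\frac1m\sum_kd_k^2,\qquad E_P\|a\|_4^2\le\frac3{\sqrt m}\cdot\frac1m\sum_kE_Pd_k^2.$$
Since $|w|\le1$, Lemma 4(a) gives
$$\frac1m\sum_kd_kx_k=E_\varepsilon[w(\ell,\sigma,\varepsilon)\langle a,\varepsilon\rangle]\le\kappa\|a\|_2+\|a\|_4.$$
Averaging and using Cauchy–Schwarz, we obtain
$$\mathbb E[d_kx_k]\le(\kappa+\sqrt3\,m^{-1/4})\sqrt V.\tag{9}$$

By (7)–(9), $\sqrt V\le\kappa+\sqrt3\,m^{-1/4}+b^{-1/2}$ for every $P$. Therefore
$$\mathrm{OPT}\le\big(\kappa+\sqrt3\,m^{-1/4}+b^{-1/2}\big)^2.$$
The right side tends to $2/\pi$ as $m,b\to\infty$, while $\mathrm{AFF}\ge1$. ∎

## 5. Proof of Theorem 3

### Upper bound

Translate so that $0\in W_t$ for all $t$. Factor $H^\top H=C^\top C$ with $C$ lower triangular and invertible. Completing the square gives
$$J=\|Cu+C^{-\top}H^\top(Gw+c)\|^2+J_0(w),\qquad J_0\ge0.$$
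Absorb $Cu$, the constant and the strictly causal terms in $w$ into a new decision $v$. This change of variables is invertible and preserves both causality and affinity. It gives
$$J=\|v-Kw\|^2+J_0(w),\qquad K_{ts}=0\ \text{ for }s<t.$$
Clearly $J_0\le\mathrm{OPT}$ on $W$. We bound the cost of the affine policy $v=0$.

Partition $\{(t,s):t\le s\}$ into $1+\lceil\log_2T\rceil$ levels. One level is the diagonal. Each other level consists of the rectangles (left half) × (right half) of the dyadic intervals of one length, cut off at $T$. Thus each level is a union of rectangles $I_j\times I'_j$, with the $I_j$ disjoint, the $I'_j$ disjoint, and $\max I_j\le\min I'_j$.

Fix $x\in W$ and a level, and let $K'$ be the part of $K$ on that level. Take independent uniform $\beta_j\in\{0,1\}$. Let the adversary play $w_s=\beta_jx_s$ for $s\in I'_j$, and $w_s=0$ elsewhere.

For $t\in I_j$, no causal $v_t$ depends on $\beta_j$. Conditioning on the other $\beta$'s gives
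$$E\|v_t-(Kw)_t\|^2\ge\tfrac14\Big\|\sum_{s\in I'_j}K_{ts}x_s\Big\|^2.$$
Summing over $t$ yields $\|K'x\|^2\le4\,\mathrm{OPT}$. The triangle inequality over levels then gives
$$\|Kx\|^2\le4(1+\lceil\log_2T\rceil)^2\,\mathrm{OPT}.$$
Adding $J_0(x)\le\mathrm{OPT}$ proves the upper bound.

### Lower bound

Fix $\delta\in(0,1)$. For each $\sigma\in\{\pm1\}^T$, choose an orthonormal basis $\mathcal B_\sigma$ of a common space $\mathbb R^d$, so that vectors from different bases have inner product at most $\delta$ in absolute value. Sufficiently high tensor powers of planar rotations through distinct angles in $[0,\pi/2)$ provide such bases.

Define
$$W_s=\{a(\sigma_1v,\dots,\sigma_sv):\ a=\pm1,\ \sigma\in\{\pm1\}^T,\ v\in\mathcal B_\sigma\}\subset(\mathbb R^d)^s.$$
The first component of a point of $W_s$ is $\pm v$. It determines $v$, hence all of $\sigma$, and hence $a$.

For $n\in\mathbb Z$, let $k(n)=1/(n+\frac12)$. These are the Fourier coefficients of $i\pi e^{-i\theta/2}$ on $(0,2\pi)$, so the matrix $\mathbf K=(k(s-t))_{t,s\le T}$ has operator norm at most $\pi$. Write $w_s(t)$ for the $t$-th component of $w_s$, and set
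$$J=\sum_t\|u_t-\xi_t\|^2,\qquad\xi_t=\sum_{s\ge t}k(s-t)\,w_s(t).$$

*A nonlinear policy.* Decode $(a_s,\sigma^s,v^s)$ from $w_s$, and play
$$u_t=-\sum_{s<t}k(s-t)\,a_s\sigma^s_tv^s.$$
Group the stages by their label $j=(\sigma^{(j)},v^{(j)})$. Let $a^{(j)}\in\mathbb R^T$ equal $a_s$ at stages with label $j$, and $0$ elsewhere. Then
$$\xi_t-u_t=\sum_j\sigma^{(j)}_t\,(\mathbf Ka^{(j)})_t\,v^{(j)}.$$
At most $T$ labels occur, so the Gram matrix of their vectors has norm at most $1+T\delta$. Therefore
$$\mathrm{OPT}\le(1+T\delta)\,\pi^2\sum_j\|a^{(j)}\|^2=(1+T\delta)\pi^2T.$$

*Affine policies.* Draw $a$ and $\sigma$ independently and uniformly, and then $v$ uniformly from $\mathcal B_\sigma$. Put $y_t=a\sigma_tv$ and play $w_s=(y_1,\dots,y_s)$.

We have $Ey_t=0$. Since $E[vv^\top\mid\sigma]=I/d$, we also have $Ey_ty_{t'}^\top=0$ for $t\ne t'$. An affine $u_t$ depends only on $y_1,\dots,y_{t-1}$, so it is orthogonal to $\xi_t=y_t\sum_{n=0}^{T-t}k(n)$. Thus
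$$\mathrm{AFF}\ge\sum_{j=1}^T\Big(\sum_{n=0}^{j-1}k(n)\Big)^2\ge\sum_{j=1}^T\ln^2j\ge\frac{(\ln T!)^2}T\ge T(\ln T-1)^2.$$

Let $\delta\to0$. Passing to convex hulls leaves OPT unchanged by Lemma 3(b) and cannot decrease AFF. ∎

## 6. Proof of Theorem 4

### Upper bound

We scale the Gaussian so that it usually lies in $\bar W$, as Juditsky and Nemirovski do, and handle the remaining event by causal truncation.

Let $U$ attain REL, and put $r=\max_{0\le i\le N}\|w_i\|$. By homogeneity, $\|M_U\bar w\|\le r\sqrt{\mathrm{REL}}$ for every $\bar w$. Set $s^2=8\ln(80(N+1))$. We show that every policy has $J_\varphi\ge\mathrm{REL}/(2s^2)$. We may assume $J_\varphi\le\mathrm{REL}$.

With $C$ as in Section 5, the vector $v=C(\bar\varphi-U\bar w)$ is a causal function of the observations. By (3), $\|v\|\le2\sqrt{\mathrm{REL}}$ on $\bar W$. Define
$$v'_t=v_t\,\mathbf 1\Big\{\sum_{t'\le t}\|v_{t'}\|^2\le4\,\mathrm{REL}\Big\},\qquad u'=U\bar w+C^{-1}v'.$$
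The policy $u'$ is causal and agrees with $\bar\varphi$ on $\bar W$. Its cost is at most $(r+2)^2\mathrm{REL}$ everywhere. Lemma 1(b) with $\bar w=\bar g/s$ gives
$$\mathrm{REL}/s^2\le J_\varphi+\mathrm{REL}\cdot E[(r+2)^2\mathbf 1_{r>1}].$$

For $r>1$ we have $(r+2)^2\le9r^2\le9e^{s^2(r^2-1)/4}$. Since $\operatorname{tr}X^*_{ii}\le1$, diagonalization and Jensen's inequality give $Ee^{\|g_i\|^2/4}\le Ee^{\zeta^2/4}=\sqrt2$, with $\zeta$ standard normal. Hence
$$E[(r+2)^2\mathbf 1_{r>1}]\le9\sqrt2\,(N+1)e^{-s^2/4}=\frac{9\sqrt2}{80}e^{-s^2/8}\le\frac1{2s^2},$$
where the last step uses $s^2e^{-s^2/8}\le8/e$. Thus $\mathrm{AFF}\le\mathrm{REL}\le2s^2\,\mathrm{OPT}$.

### Lower bound

We use the classical Euclidean sections of the cube. Let $d=\lfloor\log_5N\rfloor$. The unit sphere of $\mathbb R^d$ has a $\frac12$-net with at most $5^d$ points. Use these points, with repetitions, as the rows of an $N\times d$ matrix $Z$. Then $\|x\|\le2\|Zx\|_\infty$ for all $x$.

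Choose $K$ with $KZ=I$, and $L$ with $\ker L=\operatorname{range}Z$. The controller sees $Lw$ for $w\in[-1,1]^N$ and pays $\|u-Kw\|^2$.

Let $w'$ be the least-norm point of the cube with $Lw'=Lw$, and play $u=Kw'$. Then $w'-w=Zx$ with $\|x\|\le4$, and the error is $x$. So $\mathrm{OPT}\le16$.

An affine policy has error $q+Mw$ with $MZ=-I$. Take $w=\operatorname{sign}(Z\gamma)$ with $\gamma\sim N(0,I_d)$. The projection of the error onto linear functions of $\gamma$ is $\kappa MZ\gamma=-\kappa\gamma$. So $\mathrm{AFF}\ge2d/\pi$, and the ratio is at least $d/(8\pi)$. ∎

## 7. Scope

The results concern finite horizons and convex quadratic costs, without hard constraints on states or inputs. The instances in Theorems 2 and 3 are time-varying and of very large dimension, so smaller ratios may hold in fixed dimension. The constant π/2 is exact. In Theorems 3 and 4, the growth rates are exact but the leading constants are not determined.
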